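\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Broadband Time Reversal of Matter Waves by a Spinor Condensate in Minimum Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin-1 Bose-Einstein condensate in the state $m=0$ can phase conjugate a weak monochromatic beam. We show that it can also time-reverse an arbitrary weak wave packet, with any bandwidth $W$, any reflectivity $R$ and arbitrarily small distortion, however small the spin-exchange rate $g$ may be. The only control is a spatially uniform quadratic Zeeman shift, and the pulse depends neither on the packet nor on the potential in which it moves. We also determine how fast this can be done. For $W\gg g$ and small distortion the minimum duration is $(2/\pi)\ln(1+R)\,W^3/g^4$: we construct pulses that approach this value and prove that no pulse does better. If a guided beam may be reversed up to a rigid displacement, a time of order $\ln(1+R)\,W/g^2$ is necessary and sufficient. All results are derived for a uniform, undepleted pump.
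\end{abstract}
\maketitle

\section{Introduction}

Since the observation of atomic four-wave mixing \cite{Deng}, condensates have become standard nonlinear media for matter waves. Spin-1 condensates \cite{Spinor} are especially flexible. Collisions convert two $m=0$ atoms into a pair with $m=\pm1$ and opposite momenta \cite{Pairs}, and the quadratic Zeeman shift selects the energy of the pair. The resulting parametric gain has been observed \cite{Gain}, and it has been controlled by modulating that shift \cite{Hoang,Qu}.

In optics the same interaction produces phase conjugation. Goldstein and Meystre \cite{GM} used this analogy to predict that a standing-wave condensate reflects a weak beam into its conjugate. Their mirror is stationary, and its reflectivity refers to a single wave number. To make a wave \emph{packet} retrace its motion, all of its energy components must be conjugated with equal gain and as if at the same instant. A stationary mirror does not do this, since the leading edge of a pulse is also the first to return. A short pump pulse does \cite{Miller}, and this is the principle of instantaneous time mirrors and parametric echoes \cite{Instant}. However, such a pulse must last less than the inverse bandwidth $1/W$, while a reflectivity of order one requires a duration $1/g$, where $g$ is the coupling rate. It is therefore limited to $W\lesssim g$. In sodium, $g/2\pi$ is typically a few tens of hertz.

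Other time mirrors have been proposed for matter waves. A kicked lattice reverses a narrow range of momenta \cite{Kicked}. A nonlinear kick gives a partial echo, with computed density correlations of up to $60\%$ for a Gaussian packet and $90\%$ for a Gaussian ring \cite{Reck}. Exchanging the populations of two bands can give a complete echo, but it needs mirror-symmetric bands and a pulse whose strength exceeds the bandwidth \cite{Bands}. A weak coupling can cover a wide band if its frequency is swept, as in chirped parametric amplifiers \cite{Rosenbluth,Chirp}, but different energies are then conjugated at different times. In magnetic resonance this defect is repaired by swept inversion pulses \cite{NMR}. Parametric amplification has no such pulses, because it never empties the incident mode.

Our main result is that a condensate can nevertheless time-reverse every weak wave packet in an arbitrarily wide band, and that for $W\gg g$ and small distortion the shortest pulse that does so with reflectivity $R$ lasts
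\begin{equation}
T_{\min}\simeq\frac{2}{\pi}\ln(1+R)\,\frac{W^3}{g^4}.
\label{law}
\end{equation}
The known gain-bandwidth sum rule \cite{NLFT} requires only $T\ge \ln(1+R)W/\pi g^2$. The extra factor $2(W/g)^2$ is the cost of the correct spectral phase. Realizability conditions for finite gratings \cite{Skaar} and recent sum rules for modulated loads \cite{Shlivinski} address related questions, but to our knowledge neither the cubic law nor a pulse that attains it has been given before.

Section II introduces the model and defines an ideal mirror. Section III constructs the pulse, together with a faster version for guided beams. Section IV proves the matching lower bound. Section V discusses orders of magnitude and limitations.

\section{Physical model}

We consider $F=1$ atoms of mass $M$ with periodic boundary conditions. The main example is the tight dipole guide of Ref.~\cite{GM} closed into a ring, but the argument is the same in two and three dimensions. The Hamiltonian is \cite{Spinor}
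\begin{align}
\frac{\mathcal H}{\hbar}={}&\sum_m\int d\mathbf r\,\Psi_m^\dagger
\Big\{-\frac{\hbar\nabla^2}{2M}+m^2[V(\mathbf r)+q(t)]\Big\}\Psi_m\nonumber\\
&+\frac12\int d\mathbf r\,\big(c_0:\!\hat n^2\!:+\,c_2:\!\hat{\mathbf F}^2\!:\big),
\end{align}
where $\hat n$ and $\hat{\mathbf F}$ are the number and spin densities and $c_2\neq0$. The quadratic Zeeman shift $q(t)$ is the control. Microwave dressing can give it either sign \cite{Gerbier}. The bounded potential $V\ge0$, for instance a tensor light shift, acts on the side modes $m=\pm1$ only. It may vanish, or it may be disordered and unknown.

The pump is a uniform condensate at rest, $\Psi_0=\sqrt n\,e^{-ic_0nt}$, which solves the Hartree equations for every $q(t)$. As in Ref.~\cite{GM} we keep only terms linear in the side modes. With $\Psi_{\pm1}=e^{-ic_0nt}\psi_{\pm1}$ this gives
\begin{equation}
i\dot\psi_{\pm1}=[H+\Delta(t)]\psi_{\pm1}+g\psi_{\mp1}^\dagger ,
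\label{side}
\end{equation}
where $H=-\hbar\nabla^2/2M+V$, $\Delta=q+c_2n$ and $g=|c_2|n$. The sign of $c_2$ has been absorbed into $\psi_1$. We make no further approximation, and in particular we use no slowly varying envelopes.

Since $H$ is real, Eqs.~(\ref{side}) separate in its real eigenfunctions, whose eigenvalues we call $\epsilon\ge0$. A pulse of duration $T$ produces
\begin{equation}
\psi_1(T)=A(H)\psi_1(0)+B(H)\psi_{-1}^\dagger(0),
\label{io}
\end{equation}
with $|A|^2-|B|^2=1$. The functions $A(\epsilon)$ and $B(\epsilon)$ do not depend on $V$. For $R>0$ and $0<\delta<1$, we call a piecewise continuous $q(t)$ a \emph{time mirror} of bandwidth $W$, reflectivity $R$ and distortion $\delta$ if there are real $\vartheta$ and $\tau$ such that
\begin{align}
|B(\epsilon)-\sqrt R\,e^{i(\vartheta+\epsilon\tau)}|&\le\delta\sqrt R, &&0\le\epsilon\le W,
\label{mirror}\\
|B(\epsilon)|&\le(1+\delta)\sqrt R, &&\epsilon\ge0 .
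\label{quiet}
\end{align}
We write $T_{\min}$ for the infimum of the durations of such pulses.

To see what these conditions mean, suppose that a large $q$ suppresses pair creation before and after the pulse. Release a probe $\varphi$ in the state $m=-1$ at time $-t_0$, with energies in $[0,W]$, and leave $m=1$ empty. By Eq.~(\ref{mirror}), up to a global phase and a relative error $\delta$ in norm,
\begin{equation}
\langle\psi_1(T+t)\rangle=\sqrt R\,e^{-iH(t-t_0-\tau)}\varphi^* .
\end{equation}
The conjugate thus retraces the motion of the probe. At $t=t_0+\tau$ its normalized mean field has squared overlap at least $1-\delta^2$ with $\varphi^*$. Each mode also receives $|B|^2$ spontaneously created atoms, the minimum for a linear phase conjugator \cite{Caves}. Condition (\ref{quiet}) excludes large parasitic gain outside the band.

It is convenient to remove the diagonal phases $e^{\mp i(\epsilon t+\theta)}$, where $\theta=\int_0^t\Delta\,dt'$. The propagator of the pair $(\psi_1,\psi_{-1}^\dagger)$ then obeys $\dot G=XG$, with
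\begin{equation}
X=\begin{pmatrix}0&\kappa e^{2i\epsilon t}\\ \kappa^*e^{-2i\epsilon t}&0\end{pmatrix},\qquad
G=\begin{pmatrix}a&b\\ b^\#&a^\#\end{pmatrix}.
\label{zs}
\end{equation}
Here $\kappa=-ige^{2i\theta}$, $b^\#(\epsilon)=[b(\epsilon^*)]^*$ and $\det G=1$. Since $B=e^{-i[\epsilon T+\theta(T)]}b$, Eq.~(\ref{mirror}) becomes
\begin{equation}
|b-b_0|\le\delta\sqrt R,\qquad b_0=\sqrt R\,e^{i(\vartheta'+2\epsilon t_*)},
\label{target}
\end{equation}
where $t_*=(T+\tau)/2$ is the apparent instant of reversal. If a pulse consists of a part 1 followed by a part 2, then
\begin{equation}
a=a_2a_1+b_2b_1^\#,\qquad b=a_2b_1+b_2a_1^\# .
\label{comp}
\end{equation}

\section{Broadband phase conjugation in dipole traps}

The pulse has two stages. In the first, the pump is tuned below the bottom of the spectrum. It creates almost no pairs, but it shifts each level by an amount that depends on $\epsilon$. In the second, the resonance is swept through the band at a rate chosen so that the phase errors of the two stages cancel.

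We use units in which $W=1$, so that $g$ is small. We fix $0<\eta<1$ and set
\begin{equation}
\ell=\ln(1+R),\qquad D=\frac{2\ell}{\pi}(1+2\eta)^3 .
\end{equation}
Constants implied by $O(\cdot)$ may depend on $R$ and $\eta$, but not on $g$, on $\epsilon\ge0$, or on the frequency $\omega$ introduced below.

Two elementary facts are used repeatedly. First, the substitution $G=(1+Q)\tilde G$ replaces the generator $X$ by
\begin{equation}
\tilde X=(1+Q)^{-1}(X+XQ-\dot Q).
\label{subst}
\end{equation}
Second, if the propagators of a generator between any two times are uniformly bounded, then a perturbation whose norm has a small integral $\varrho$ changes them by $O(\varrho)$. This follows from Duhamel's formula and Gronwall's inequality.

\subsection{Detuned pump}

Let $\Delta=\eta$ for $0\le t\le t_d=D/g^4$. With $E=\epsilon+\eta$ and $\Omega=\sqrt{E^2-g^2}$, the exact solution has
\begin{equation}
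a_1=e^{iEt_d}\Big(\cos\Omega t_d-i\frac E\Omega\sin\Omega t_d\Big),\qquad |b_1|\le\frac g\Omega .
\end{equation}
Because $E-\Omega=g^2/2E+g^4/8E^3+O(g^6)$, we obtain $b_1=O(g/E)$ and
\begin{equation}
a_1=\exp\Big[\frac{iD}{2g^2E}+\frac{iD}{8E^3}\Big]+O(g^2).
\label{stage1}
\end{equation}

\subsection{Swept pump}

For the moment we allow $|\kappa|<g$. Let $p(\xi)$ be smooth on $[\xi_1,\xi_2]$, with $p(\xi_1)=0$ and $p'>0$. Let $w(\xi)$ be a smooth complex function supported in the interior of this interval. Neither function depends on $g$. We define the resonant energy $\xi(t)$ and the coupling by
\begin{equation}
t=t_d+\frac{p(\xi)}{g^2},\qquad
\kappa=g\,w(\xi)\exp\Big(-2i\int_{t_d}^t\xi\,dt'\Big).
\label{sweep}
\end{equation}
We need the phase of $b$ up to a vanishing error. We obtain it by matching a resonant layer to two nonresonant regions, as in Landau-Zener theory \cite{Hagedorn}.

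Take $\epsilon\in[\xi_1,\xi_2]$. The phase of $X_{12}$, apart from $\arg w$, equals $\Phi(\epsilon)-\zeta^2/g^2$, where
\begin{align}
\Phi(\epsilon)&=2\epsilon t_d+\frac{2}{g^2}\int_{\xi_1}^\epsilon p(\xi)\,d\xi,\label{Phi}\\
\zeta&=(\xi-\epsilon)\Big[2\int_0^1u\,p'\big(\epsilon+u(\xi-\epsilon)\big)\,du\Big]^{1/2}.
\end{align}
The variable $\zeta$ is smooth in $(\xi,\epsilon)$ and satisfies $\zeta\,d\zeta=(\xi-\epsilon)p'\,d\xi$. Hence $d\zeta/d\xi$ is positive, and it equals $\sqrt{p'(\epsilon)}$ at resonance. In the variable $s=\zeta/g$, and without the constant phase $\Phi$, the generator has
\begin{equation}
X_{12}=\gamma(gs)e^{-is^2},\qquad \gamma(\zeta)=w\,p'\,\frac{d\xi}{d\zeta},
\end{equation}
and $X_{21}=X_{12}^*$. Extended by zero, $\gamma$ is smooth in $(\zeta,\epsilon)$ and has bounded support. We put $\nu(\epsilon)=|\gamma(0)|^2=p'(\epsilon)|w(\epsilon)|^2$.

In the regions $|s|\ge\Lambda\gg1$ we apply Eq.~(\ref{subst}) with an off-diagonal $Q$ given by $Q_{12}=Q_{21}^*=iX_{12}/2s$. The result is
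\begin{equation}
\tilde X=-\frac{i|\gamma|^2}{2s}\sigma_3+O\Big(\frac1{s^2}+\frac{g|\gamma'(gs)|}{|s|}\Big),
\end{equation}
where $\sigma_3=\mathrm{diag}(1,-1)$. The remainder has integral $O(1/\Lambda)$. Between any two points of the same region, therefore,
\begin{equation}
G=\exp\Big(-i\sigma_3\int\frac{|\gamma(gs)|^2}{2s}\,ds\Big)+O(1/\Lambda).
\label{outer}
\end{equation}
Taking $\Lambda$ large but fixed shows that all propagators of the sweep are uniformly bounded.

Both conclusions also hold for the propagator $G^{0}$ in which $\gamma$ is frozen at $\gamma(0)$. It follows that
\begin{equation}
e^{\frac i2\sigma_3\nu\ln\Lambda}\,G^{0}(\Lambda,-\Lambda)\,e^{-\frac i2\sigma_3\nu\ln\Lambda}=S+O(1/\Lambda)
\label{inner}
\end{equation}
for a constant matrix $S$. The frozen problem is the linearly swept parametric amplifier. It reduces to Weber's equation, and its power gain is $|S_{11}|^2=e^{\pi\nu}$ \cite{Rosenbluth}. A constant phase in $\gamma$ simply multiplies $S_{12}$, so that
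\begin{equation}
S_{12}=\sqrt{e^{\pi\nu}-1}\;e^{i[\arg w(\epsilon)+\Theta(\nu)]}
\end{equation}
with a real function $\Theta$ whose form we shall not need.

We now take $\Lambda=g^{-1/3}$. Freezing $\gamma$ on $|s|\le\Lambda$ costs $O(g\Lambda^2)=O(g^{1/3})$. By Eq.~(\ref{outer}), the two outer regions multiply $b$ by $e^{-iJ}$, where
\begin{align}
J&=\int_{g\Lambda}^\infty\frac{|\gamma(\zeta)|^2+|\gamma(-\zeta)|^2}{2\zeta}\,d\zeta\nonumber\\
&=-\nu\ln(g\Lambda)-\Gamma(\epsilon)+O(g\Lambda),\\
\Gamma(\epsilon)&=-\int_0^\infty\frac{|\gamma(\zeta)|^2+|\gamma(-\zeta)|^2-2\nu\mathbf 1_{\zeta<1}}{2\zeta}\,d\zeta .
\end{align}
The last numerator vanishes at $\zeta=0$, so $\Gamma$ is smooth. It depends on $p$ and $|w|$, but not on $\arg w$ or $g$. The terms in $\ln\Lambda$ cancel against Eq.~(\ref{inner}), and we find
\begin{equation}
b_2=\sqrt{e^{\pi\nu}-1}\;e^{i[\Phi+\arg w+\Gamma+\Theta(\nu)+\nu\ln g]}+O(g^{1/3}),
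\label{stage2}
\end{equation}
with all functions evaluated at $\epsilon$.

Energies $\epsilon\ge0$ outside $[\xi_1,\xi_2]$ are never resonant. On the support of $w$, $|\epsilon-\xi|$ is at least a constant times $1+\epsilon$. We return to the variable $t$ and take $Q_{12}=Q_{21}^*=X_{12}/2i(\epsilon-\xi)$. Then $XQ$ is diagonal and imaginary. Since the sweep lasts $O(g^{-2})$, the rest of $\tilde X$ has integral $O(g/(1+\epsilon))$. The propagators are again bounded, and
\begin{equation}
b_2=O\big(g/(1+\epsilon)\big).
\label{off}
\end{equation}

\subsection{Cancellation of the phases}

We choose $\xi_1=-\eta/2$, $\xi_2=1+\eta/2$ and
\begin{align}
p(\xi)&=\frac D{\eta^2}-\frac{D}{4(\xi+\eta)^2},\label{p}\\
|w(\xi)|&=f(\xi)\Big(\frac{\xi+\eta}{1+2\eta}\Big)^{3/2},\\
\arg w(\xi)&=\frac{D}{8(\xi+\eta)^3}-\Gamma(\xi).
\label{argw}
\end{align}
Here $0\le f\le1$ is smooth, equal to 1 on $[0,1]$, and supported inside $(\xi_1,\xi_2)$. Then $\max|w|<1$ and $\pi\nu=\ell f^2$. On the band, $\nu$ is constant and $e^{\pi\nu}-1=R$. Equation (\ref{Phi}) gives
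\begin{equation}
\Phi=2\epsilon t_*+\frac{D}{2g^2E}+\text{const},\qquad t_*=t_d+\frac{D}{\eta^2g^2}.
\end{equation}
We insert Eqs.~(\ref{stage1}) and (\ref{stage2}) into Eq.~(\ref{comp}). The terms in $1/E$ and $1/E^3$ cancel, leaving
\begin{equation}
b=\sqrt R\,e^{i(\vartheta'+2\epsilon t_*)}+O(g^{1/3}),\qquad 0\le\epsilon\le1 .
\label{ideal}
\end{equation}
Since $f\le1$, Eqs.~(\ref{stage2}) and (\ref{off}) also give $|b|\le\sqrt R+O(g^{1/3})$ for all $\epsilon\ge0$.

\subsection{Realization by the Zeeman shift}

The Zeeman shift controls only the phase of $\kappa$, so the unused part of the coupling must go into sidebands. A sinusoidal modulation would place some of them at positive energies, where they would amplify fast atoms. We instead use an all-pass (Blaschke) factor, whose sidebands lie on one side only. In Eq.~(\ref{sweep}) we replace $w$ by
\begin{equation}
\frac{w+e^{i\omega t}}{1+w^*e^{i\omega t}}
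=w+(1-|w|^2)\sum_{j\ge1}(-w^*)^{j-1}e^{ij\omega t},
\label{blaschke}
\end{equation}
with $\omega\ge4\xi_2$. This factor has unit modulus. Up to a constant phase of $\kappa$, which only changes $\vartheta'$, it corresponds to
\begin{equation}
\Delta(t)=-\xi(t)+\frac\omega2-\frac{d}{dt}\arg\big[1+w^*(\xi(t))e^{i\omega t}\big].
\label{control}
\end{equation}

Write the generator as $X_0+X_1$, where $X_1$ contains the sum over $j$. For $\epsilon\ge0$, the $j$th term oscillates at the frequency $2(\epsilon-\xi)+j\omega\ge2\epsilon+\omega/2$. Its coefficient depends on time only through $\xi$. That coefficient and its $\xi$-derivative decay geometrically in $j$. One integration by parts thus gives
\begin{equation}
Q(t)\equiv\int_{t_d}^tX_1\,dt'=O\Big(\frac{g}{\epsilon+\omega}\Big).
\end{equation}
With this $Q$, Eq.~(\ref{subst}) yields $\tilde X=X_0+O(g^2/(\epsilon+\omega))$. The sweep lasts $O(g^{-2})$ and the propagators of $X_0$ are bounded. The sidebands therefore change the propagator by $O(1/(\epsilon+\omega))$.

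The total error is $O(g^{1/3}+1/\omega)$. For any $\delta$, Eqs.~(\ref{mirror}) and (\ref{quiet}) hold once $\omega$ is large and $g$ is small, and $\omega$ need not grow as $g\to0$. The duration satisfies
\begin{equation}
T<t_*=\frac{D}{g^4}+\frac{D}{\eta^2g^2}.
\end{equation}
In particular $\tau>0$, so the echo forms after the pulse. Restoring $W$, and letting $\eta\to0$ after $g/W\to0$, we obtain
\begin{equation}
\limsup_{W/g\to\infty}\frac{g^4T_{\min}}{W^3}\le\frac2\pi\ln(1+R).
\label{upper}
\end{equation}
A mirror for a given bandwidth also serves for every smaller one. Time mirrors therefore exist for all $g$, $W$, $R$ and $\delta$.

\subsection{Guided beams}

Now let $V=0$ in a one-dimensional guide. Consider a beam with velocities $v=\hbar k/M$ in a fixed range $0<v_1\le v\le v_2$, so that its bandwidth is $W=M(v_2^2-v_1^2)/2\hbar$. We omit the first stage and sweep through an interval slightly larger than this band, with
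\begin{equation}
p(\xi)=g^2z_0\Big[\frac1{v(\xi_1)}-\frac1{v(\xi)}\Big],\qquad
w=f\sqrt{\frac{\ell}{\pi p'}}\,e^{-i\Gamma}.
\end{equation}
Here $f$ is a cutoff equal to 1 on the band, and $g^2z_0$ is held fixed as $g\to0$. Because $d\epsilon=v\,dk$, the phase $\Phi$ is a linear function of $\epsilon$ minus $2kz_0$. By Eq.~(\ref{stage2}), the output is the time-reversed beam displaced by $-2z_0$, with an error that can be made arbitrarily small. On a ring whose circumference divides $2z_0$ there is no displacement.

The condition $|w|<1$ allows any $g^2z_0>\ell Mv_2^3/\pi\hbar$. As $g\to0$, the duration can thus be brought within any factor greater than one of
\begin{equation}
T=\frac{\ln(1+R)\,W}{\pi g^2}\;\frac{2v_2^2}{v_1(v_1+v_2)} .
\label{beam}
\end{equation}
For small distortion, the first factor is the minimum allowed by the sum rule (\ref{sum}) below. The second tends to one for a narrow velocity distribution.

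\section{Minimum duration}

We now show that the long first stage cannot be avoided when the image must form in place. Throughout this section $\kappa(t)$ is any piecewise continuous complex function with $|\kappa|\le g$. The bound therefore also covers pulses that modulate the strength of the coupling.

\subsection{Sum rule and additivity of the gain}

Consider a part $[t_1,t_2]$ of the pulse and a complex energy with $y=\mathrm{Im}\,\epsilon\ge0$. Define
\begin{equation}
\rho=b^\#e^{2i\epsilon t_2}/a,\qquad \tilde\rho=b\,e^{-2i\epsilon t_1}/a .
\end{equation}
As a function of $t_2$, $\rho$ starts at zero and obeys $\dot\rho=\kappa^*+2i\epsilon\rho-\kappa\rho^2$. Hence
\begin{equation}
\frac{d|\rho|^2}{dt_2}=2\,\mathrm{Re}(\kappa\rho)(1-|\rho|^2)-4y|\rho|^2 .
\end{equation}
As a function of $-t_1$, $\tilde\rho$ obeys the same equations with $\kappa$ and $\kappa^*$ exchanged. Consequently
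\begin{equation}
|\rho|,|\tilde\rho|<1,\qquad |\rho|,|\tilde\rho|\le g/2y .
\label{schur}
\end{equation}
Moreover $\ln a=\int\kappa\rho\,dt$, so $a$ has no zeros for $y\ge0$, and $\ln a$ is bounded and analytic there.

For real $\epsilon$ of either sign we introduce the gain exponent
\begin{equation}
\lambda_{[t_1,t_2]}(\epsilon)=\ln|a|^2=\ln(1+|b|^2)\ge0 .
\end{equation}
Poisson's formula gives $2y\ln|a(iy)|=\pi^{-1}\int y^2\lambda\,d\epsilon/(\epsilon^2+y^2)$. At $\epsilon=iy$ with $y\to\infty$, the equation for $\rho$ shows that $2y\rho\to\kappa^*$ almost everywhere, and boundedly. We recover the standard sum rule \cite{NLFT}
\begin{equation}
\int_{-\infty}^\infty\lambda_{[t_1,t_2]}\,d\epsilon=\pi\int_{t_1}^{t_2}|\kappa|^2dt\le\pi g^2(t_2-t_1).
\label{sum}
\end{equation}

The total gain is thus additive in time. We need additivity on a finite range of energies; related almost additive quantities appear in Ref.~\cite{Bessonov}. Cut any part of the pulse into consecutive pieces 1 and 2. By Eq.~(\ref{comp}), $a=a_1a_2(1+x)$, where $x=\rho_1\tilde\rho_2$ and $|x|\le\min(1,g^2/4y^2)$. We integrate $\ln(1+x)$ over a finite real interval $L$ and deform the path onto the two vertical half-lines through its ends. On them $|\arg(1+x)|\le\pi|x|/2$, and $\int_0^\infty\min(1,g^2/4y^2)\,dy=g$. Taking the real part gives
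\begin{equation}
\Big|\int_L(\lambda-\lambda_1-\lambda_2)\,d\epsilon\Big|\le2\pi g
\label{add}
\end{equation}
for every $L$, whatever the durations of the pieces.

\subsection{When the gain can be produced}

Let the pulse be a time mirror, again with $W=1$. We may assume $g^4T\le\ln(1+R)$, since otherwise the bounds to be proved already hold. The symbol $o(1)$ will denote terms that vanish as $g\to0$, uniformly over such pulses.

Let $\mathcal O=(-\infty,0)$ be the set of energies on which $b$ is unconstrained. On the rest of the real axis,
\begin{equation}
|a|^2\le C_0^2\equiv1+(1+\delta)^2R .
\end{equation}
Fix an interval $I\subset[0,1]$ with center $\epsilon_c$ and length $|I|$, at a distance $d>0$ from $\mathcal O$. We cut the pulse at a time $t$, label $[0,t]$ by 1 and $[t,T]$ by 2, and define for $\epsilon\in I$
\begin{equation}
\mathcal T(t,\epsilon)=t+\frac1{4\pi}\int_{\mathcal O}\frac{\lambda_1(\epsilon')-\lambda_2(\epsilon')}{(\epsilon-\epsilon')^2}\,d\epsilon' .
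\end{equation}
This is the elapsed time corrected for the dispersion caused by out-of-band gain. We shall show that gain in $I$ can be produced only while $\mathcal T$ is close to $t_*$.

The function $\mathcal T$ is continuous in $t$. By Eq.~(\ref{sum}), $|\partial_\epsilon\mathcal T|\le g^2T/2d^3$, so that on $I$
\begin{equation}
|\mathcal T(t,\epsilon)-\mathcal T(t,\epsilon_c)|\le\beta\equiv\frac{|I|g^2T}{4d^3}.
\label{spread}
\end{equation}
It also advances essentially as fast as $t$ or faster: for $t'>t$,
\begin{equation}
\mathcal T(t',\epsilon_c)-\mathcal T(t,\epsilon_c)\ge t'-t-2g/d^2 .
\label{mono}
\end{equation}
Indeed, moving the cut from $t$ to $t'$ changes $\lambda_1-\lambda_2$ by $2\lambda_{[t,t']}\ge0$ plus two errors of the form (\ref{add}). On $\mathcal O$ the kernel is at most $d^{-2}$, and each set on which it exceeds a given positive value consists of at most two finite intervals. Each error therefore contributes at most $g/d^2$.

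Suppose now that
\begin{equation}
\mathcal T(t,\epsilon_c)\ge t_*+\beta+\mu,\qquad \mu=g^{-3/2}.
\label{late}
\end{equation}
Put $r=b/a$ and $r_1=b_1/a_1$. Equation (\ref{comp}) and $\det G_1=1$ give
\begin{equation}
Z\equiv a(r-r_1)=\frac{b_2}{a_1}=e^{2i\epsilon t}\,\tilde\rho_2\,\frac{a_2}{a_1}.
\end{equation}
The function $Ze^{-2i\epsilon t}$ is bounded and analytic in the upper half-plane, so the logarithm of its modulus is at most the Poisson integral of its boundary values. Outside $\mathcal O$, the first form of $Z$ gives $|Z|\le2C_0$. On $\mathcal O$, the last gives $\ln|Z|\le(\lambda_2-\lambda_1)/2$. At the point $\epsilon+iy$ with $\epsilon\in I$ we therefore have
\begin{equation}
\ln|b_0^\#Z|\le\ln(2C_0\sqrt R)-2y[\mathcal T(t,\epsilon)-t_*]+\frac{y^3g^2T}{2d^4}.
\label{poisson}
\end{equation}
The last term bounds, through Eq.~(\ref{sum}), the effect of dropping $y^2$ from the denominator of the Poisson kernel. For $y\le g$ it is $o(1)$. By Eqs.~(\ref{spread}) and (\ref{late}), the bracket is at least $\mu$.

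We deform $I$ onto the other three sides of a rectangle of height $g$. The vertical sides contribute $O(1/\mu)$ and the top $O(e^{-2\mu g})$, so that
\begin{equation}
\int_Ib_0^*Z\,d\epsilon=o(1).
\label{orth}
\end{equation}
The late part of the pulse thus adds nothing along the desired response $b_0$. To conclude that it adds almost no gain, note that $\lambda=h(r)$ and $\lambda_1=h(r_1)$, where $h(r)=-\ln(1-|r|^2)$. Since $h(r)-|r|^2$ is convex on the unit disk, its tangent-plane inequality at $r$ gives
\begin{align}
\lambda-\lambda_1&\le\frac{2\,\mathrm{Re}[r^*(r-r_1)]}{1-|r|^2}-|r-r_1|^2\nonumber\\
&=2\,\mathrm{Re}(b^*Z)-|Z|^2/|a|^2\nonumber\\
&\le2\,\mathrm{Re}(b_0^*Z)+|a|^2|b-b_0|^2 .
\end{align}
Integrating over $I$ and using Eqs.~(\ref{target}), (\ref{add}) and (\ref{orth}), we obtain
\begin{equation}
\int_I\lambda_{[t,T]}\,d\epsilon\le\delta^2RC_0^2|I|+o(1).
\label{nogain}
\end{equation}

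The early part of the pulse is handled by symmetry. Transposing Eq.~(\ref{zs}) shows that the substitution $\kappa(t)\to\kappa^*(T-t)$ leaves $a$ unchanged, exchanges the two pieces, and maps $b$ to $e^{2i\epsilon T}b^\#$. It therefore maps $t$, $t_*$ and $\mathcal T$ to $T-t$, $T-t_*$ and $T-\mathcal T$. Hence Eq.~(\ref{nogain}) holds for $\lambda_{[0,t]}$ whenever
\begin{equation}
\mathcal T(t,\epsilon_c)\le t_*-\beta-\mu .
\label{early}
\end{equation}

\subsection{The cubic law}

Let $t_+$ be the first time at which Eq.~(\ref{late}) holds, or $T$ if there is none. Let $t_-$ be the last time in $[0,t_+]$ at which Eq.~(\ref{early}) holds, or $0$ if there is none. If $t_-<t_+$, continuity implies that $|\mathcal T(t,\epsilon_c)-t_*|\le\beta+\mu$ on $[t_-,t_+]$. In every case, Eq.~(\ref{mono}) gives
\begin{equation}
t_+-t_-\le2\beta+2\mu+2g/d^2 .
\end{equation}
We split the pulse at $t_\pm$ with the help of Eq.~(\ref{add}). The two outer pieces obey Eq.~(\ref{nogain}), trivially so if they are empty. The middle piece obeys Eq.~(\ref{sum}). Since $g^2\mu\to0$,
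\begin{equation}
\int_I\lambda\,d\epsilon\le2\delta^2RC_0^2|I|+\frac{\pi|I|g^4T}{2d^3}+o(1).
\end{equation}
On the other hand, $\lambda\ge\ln[1+(1-\delta)^2R]$ on $I$. Therefore $g^4T\ge2d^3\ell_\delta/\pi-o(1)$, where
\begin{equation}
\ell_\delta=\ln[1+(1-\delta)^2R]-2\delta^2R\,[1+(1+\delta)^2R].
\end{equation}
We take $I=[d,1]$ and let $d\to1$ after $g\to0$. Together with Eq.~(\ref{upper}), this proves that for all $R>0$ and $0<\delta<1$,
\begin{align}
\frac2\pi\,\ell_\delta&\le\liminf_{W/g\to\infty}\frac{g^4T_{\min}}{W^3}\nonumber\\
&\le\limsup_{W/g\to\infty}\frac{g^4T_{\min}}{W^3}\le\frac2\pi\ln(1+R).
\label{main}
\end{align}
As $\delta\to0$, $\ell_\delta\to\ln(1+R)$ and the two bounds coincide. This is the precise meaning of Eq.~(\ref{law}). The cubic growth is not a feature of very high accuracy alone: for $R=1$ and $\delta=0.2$ one still has $\ell_\delta\approx0.30$.

Nor does it depend on condition (\ref{quiet}). If that condition is dropped, the same proof applies with $\mathcal O$ equal to the complement of $[0,1]$ and $I$ a short interval around $1/2$. Then $d\to1/2$, and the lower bound is reduced only by a factor of 8.

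\section{Experimental feasibility and outlook}

A spin interaction energy of $h\times18$~Hz has been reported for a sodium condensate driven by a modulated quadratic Zeeman shift \cite{Qu}. This corresponds to $g\approx110$~s$^{-1}$. For $R=1$, Eq.~(\ref{law}) gives about $0.5$~s at $W=5g$ and $4$~s at $W=10g$. The first factor in Eq.~(\ref{beam}) is about $20$~ms at $W=10g$, so a guided beam is the natural first test. These figures are values of the leading asymptotic terms. The corrections at such moderate ratios may be substantial, and we have not evaluated them.

Our pulses have $|B|=O(1/\epsilon)$ at high energy. The number of spontaneously created atoms, $2\,\mathrm{Tr}|B(H)|^2$, is therefore finite in up to three dimensions. At fixed $g$ and volume it does not depend on the number of pump atoms, which is consistent with neglecting depletion for a large condensate. The main practical demand is on the pump density. The phase in Eq.~(\ref{stage1}) is of order $(W/g)^2$, so we expect that $g$ must be known and stable to a relative accuracy better than $(g/W)^2$. For the same reason, the echo should be a sensitive probe of $c_2n$.

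The bound (\ref{main}) concerns spatially uniform controls that work at every energy in the band. This is what is required when the potential is unknown or the spectrum is dense. It does not cover lenses or lattices that alter $H$ during the pulse, or pulses tailored to a few known levels. Nonuniform pumps, depletion and atom loss also lie outside the present treatment.

Finally, the lower bound uses only Eq.~(\ref{zs}) and $|\kappa|\le g$. It therefore applies to any parametric time mirror governed by those equations, and, with position in place of time, to the length of a linear-phase Bragg grating of limited coupling strength.

\end{document}
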